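# On convex bodies whose intersection bodies are polars of zonoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $n\ge3$, the intersection body of an origin-symmetric polytope is never the polar of a zonoid. This proves Schneider's conjecture that the Busemann area has no Crofton formula in a dense set of $n$-dimensional normed spaces. Density persists in the $C^2$ topology but not in $C^{2,\alpha}$. Up to a factor, the Holmes–Thompson area is the only area which has a Crofton formula in every space.

## Introduction

A *zonoid* in $\mathbb R^n$ is a convex set whose support function, after a translation, has the form
$$h(\xi)=\int_{S^{n-1}}|\langle\xi,u\rangle|\,d\nu(u),$$
where $\nu$ is a finite, positive, even measure. This *generating measure* is unique, and limits of zonoids are zonoids [14, §3.5]. Throughout, $n\ge3$, $m=n-1$, $\omega_m$ is the volume of the Euclidean ball $B_2^m$, and $K\subset\mathbb R^n$ is the unit ball of a norm $\|\cdot\|$. By a theorem of Busemann [4],
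$$N_K(\xi)=\frac{|\xi|}{\operatorname{vol}_m(K\cap\xi^\perp)}$$
is again a norm. Its unit ball is the *intersection body* $IK$. The polar body $I^\circ K$, whose support function is $N_K$, is called the *isoperimetrix*.

The *Busemann area* is the $m$-dimensional Hausdorff measure of the normed space. On a hyperplane with unit normal $\xi$ it is $\omega_mN_K(\xi)$ times Lebesgue measure. An area *has a Crofton formula* if there is a positive, locally finite, translation invariant measure on lines such that the area of each flat convex region equals the measure of the lines meeting it. This happens exactly when the density of the area, as a function of $\xi$, is the support function of a zonoid (see [12, 15]). For the Busemann area the question is therefore whether $I^\circ K$ is a zonoid.

The Holmes–Thompson area has a Crofton formula in every normed space [15]. Schneider [13] studied the Busemann area from this point of view, and found that both answers occur for non-Euclidean norms arbitrarily close to the Euclidean one. He conjectured that the spaces without a Crofton formula are dense in the Banach–Mazur compactum. Alfonseca [1] later gave conditions under which $I^\circ K$ is not a zonoid, for bodies of revolution in dimensions four and six. Álvarez Paiva and Berck [2] constructed projective Finsler metrics whose Hausdorff area has no Crofton formula. To our knowledge, the conjecture has remained open in every dimension.

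We prove it by studying the faces of $I^\circ K$. In a similar spirit, Lonke [10] used the flat parts of a boundary to obtain information about a generating measure. His subject was zonoids whose polars are zonoids (for recent progress on these, see [11]). Here we apply his idea in §4.

Call $K$ *tame* in the direction of a unit vector $e$ if the convex function
$$M(t)=\int_{S^{n-1}\cap e^\perp}\|\theta+te\|\,d\theta$$
satisfies $M(t)=M(0)+M'(0+)t+O(t^2)$ as $t\to0+$. In §1 we prove the following.

**Theorem.** *Suppose that $I^\circ K$ is a zonoid and that $K$ is tame in the direction $e$. Then the face of $I^\circ K$ with outer normal $e$ is either a point or an $(n-1)$-dimensional ellipsoid.*

A polytope is tame in every direction, and each of its $(n-2)$-faces produces a face of the isoperimetrix which is of neither kind. This gives the conjecture, with an explicit dense set.

**Corollary.** *If $n\ge3$ and $K$ is a polytope, then $I^\circ K$ is not a zonoid. The $n$-dimensional normed spaces whose Busemann area has no Crofton formula form an open dense subset of the Banach–Mazur compactum.*

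In §2 we show that ellipsoidal facets do occur in every dimension: Lonke's barrel zonoid is an isoperimetrix. In §3 we determine how far the topology in the corollary can be strengthened. In §4 we show that only the Holmes–Thompson area always has a Crofton formula.

## §1. Proof of the theorem

Take $e=e_n$, identify $e^\perp$ with $\mathbb R^m$, and let $S$ be its unit sphere. For a finite signed measure $\sigma$ on $S\times(0,1]$ put
$$F_\sigma(\eta)=\int\big(|\langle\eta,\theta\rangle|-s\big)_+\,d\sigma(\theta,s),\qquad\eta\in\mathbb R^m.$$
Call $\sigma$ *thin* if $|\sigma|(S\times(0,t])\le Ct$ for some $C$ and all $t\le1$. Only $s<|\eta|$ contributes to the integral. Hence $F_\sigma(\eta)=o(|\eta|)$ at the origin, and $F_\sigma(\eta)=O(|\eta|^2)$ if $\sigma$ is thin.

A face of a zonoid is a summand, generated by the part of the measure lying on an equator ([3, Theorem 3.2], [10, Lemma 1.1]). The first lemma records what is left when this summand is removed.

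**Lemma 1.1.** *Let $h$ be the support function of an origin-symmetric zonoid. There is a finite positive measure $\mu$ on $S\times(0,1]$ such that*
$$\tfrac12\big(h(e+\eta)+h(e-\eta)\big)=h(e)+\gamma(\eta)+F_\mu(\eta),\qquad|\eta|\le1,\tag{1.1}$$
*where $\gamma$ is the support function of a translate of the face with outer normal $e$. If $F_\mu(t\eta)=O(t^2)$ for every $\eta$, then $\mu$ is thin.*

*Proof.* Write $u=(u',u_n)$. The left side of (1.1) equals
$$\int\max\{|u_n|,|\langle\eta,u'\rangle|\}\,d\nu=h(e)+\int\big(|\langle\eta,u'\rangle|-|u_n|\big)_+\,d\nu.$$
Let $\gamma(\eta)$ be the contribution of $\{u_n=0\}$ to the last integral. It differs by a linear function from the directional derivative $h'(e;\eta)$, which is the support function of the face. Let $\mu$ be the image of $|u'|\,d\nu$, restricted to $\{0<|u_n|\le|u'|\}$, under the map $u\mapsto(u'/|u'|,|u_n|/|u'|)$. This gives (1.1).

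Every $\theta\in S$ has a coordinate of modulus at least $1/\sqrt m$. Since $\mu$ is positive,
$$t\,\mu(S\times(0,t])\le\sum_{i=1}^mF_\mu(2\sqrt m\,te_i),$$
and the last assertion follows. ∎

The next lemma is related to the second derivative tests for embeddings in $L_p$; see [7, Chapter 6] and [8].

**Lemma 1.2.** *Let $\sigma$ be thin. If $q(\eta)=\lim_{t\to0+}t^{-2}F_\sigma(t\eta)$ exists for every $\eta$, then $q$ is a quadratic form.*

*Proof.* For $0<\varepsilon<1$, $b\ge0$ and $s>0$,
$$\int_0^\infty t^{\varepsilon-3}(tb-s)_+\,dt=\frac{b^{2-\varepsilon}s^{\varepsilon-1}}{(1-\varepsilon)(2-\varepsilon)}.$$
Integration by parts and thinness show that the measures $d\sigma_\varepsilon=\varepsilon s^{\varepsilon-1}d\sigma$ have total variation at most $C$. By Fubini's theorem,
$$\varepsilon\int_0^\infty t^{\varepsilon-1}\,\frac{F_\sigma(t\eta)}{t^2}\,dt=\frac1{(1-\varepsilon)(2-\varepsilon)}\int|\langle\eta,\theta\rangle|^{2-\varepsilon}\,d\sigma_\varepsilon.$$
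Let $\varepsilon\to0$. The left side tends to $q(\eta)$, because $F_\sigma(t\eta)=O(t)$ at infinity. The right side equals $\frac12\int\langle\eta,\theta\rangle^2d\sigma_\varepsilon+o(1)$. Thus $q$ is a pointwise limit of quadratic forms. ∎

We turn to the sections of $K$. For $\theta\in S$ put
$$\varphi_\theta(s)=\|\theta+se\|,\qquad J(\theta)=\tfrac12\big(\varphi_\theta'(0+)-\varphi_\theta'(0-)\big).$$
The function $J$ is bounded, even and non-negative. It measures the crease of $\partial K$ along $e^\perp$. Define
$$a(\eta)=\frac1{N_K(e-\eta)},\qquad\beta(\eta)=\int_S|\langle\eta,\theta\rangle|\,\|\theta\|^{-n}J(\theta)\,d\theta.\tag{1.2}$$

**Lemma 1.3.** *If $K$ is tame in the direction $e$, there are a thin measure $\lambda$ and a linear function $\ell$ such that, for each $\eta$ and all small $t>0$,*
$$\tfrac12\big(a(t\eta)+a(-t\eta)\big)=a(0)-t\beta(\eta)+F_\lambda(t\eta),\tag{1.3}$$
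$$\tfrac12\big(a(t\eta)-a(-t\eta)\big)=t\ell(\eta)+o(t).\tag{1.4}$$

*Proof.* The hyperplane $(e-\eta)^\perp$ is the graph of $y\mapsto\langle\eta,y\rangle$, and $a(\eta)$ is the volume of the projection of $K\cap(e-\eta)^\perp$ onto $\mathbb R^m$. In polar coordinates,
$$a(\eta)=\int_Sg_\theta(\langle\eta,\theta\rangle)\,d\theta,\qquad g_\theta=\frac1m\,\varphi_\theta^{-m}.$$
The functions $\varphi_\theta$ are convex, uniformly Lipschitz and uniformly bounded away from zero. So the $g_\theta$ are uniformly Lipschitz and have one-sided derivatives. Dominated convergence gives (1.4), with
$$\ell(\eta)=\tfrac12\int_S\langle\eta,\theta\rangle\big(g_\theta'(0+)+g_\theta'(0-)\big)\,d\theta.$$

Since $g_{-\theta}(s)=g_\theta(-s)$, the even part of $a$ is $\int_Sg_\theta(|\langle\eta,\theta\rangle|)\,d\theta$. The second derivative of $g_\theta$ is the measure
$$g_\theta''=n\varphi_\theta^{-n-1}(\varphi_\theta')^2\,ds-\varphi_\theta^{-n}\varphi_\theta'',$$
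and for $0\le r\le1$,
$$g_\theta(r)=g_\theta(0)-r\|\theta\|^{-n}\varphi_\theta'(0+)+\int_{(0,1]}(r-s)_+\,g_\theta''(ds).$$
Put $r=t|\langle\eta,\theta\rangle|$, integrate over $S$, and use $\varphi_{-\theta}'(0+)=-\varphi_\theta'(0-)$. This gives (1.3), with $d\lambda=g_\theta''(ds)\,d\theta$. Finally,
$$|\lambda|(S\times(0,t])\le C\big(t+M'(t+)-M'(0+)\big).$$
By convexity and tameness, $M'(t+)\le(M(2t)-M(t))/t=M'(0+)+O(t)$. Hence $\lambda$ is thin. ∎

**Proof of the theorem.** Dilate $K$ so that $a(0)=1$, and fix $\eta$. Denote the left sides of (1.3) and (1.4) by $1-p$ and $d$. Both $p$ and $d$ are $O(t)$, so
$$\begin{aligned}\tfrac12\big(N_K(e+t\eta)+N_K(e-t\eta)\big)&=\frac{1-p}{(1-p)^2-d^2}=1+p+p^2+d^2+O(t^3)\\&=1+t\beta(\eta)-F_\lambda(t\eta)+t^2\big(\beta(\eta)^2+\ell(\eta)^2\big)+o(t^2).\end{aligned}$$
Compare this with (1.1) for $h=N_K$. The terms of first order give $\gamma=\beta$. What remains is
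$$F_\mu(t\eta)+F_\lambda(t\eta)=t^2\big(\beta(\eta)^2+\ell(\eta)^2\big)+o(t^2).$$
In particular $F_\mu(t\eta)=O(t^2)$, so $\mu$ is thin by Lemma 1.1. Lemma 1.2, applied to $\mu+\lambda$, shows that $\beta^2+\ell^2$ is a quadratic form. Hence so is $\beta^2$.

By (1.2), either $J=0$ almost everywhere and $\beta=0$, or $\beta(\eta)>0$ for all $\eta\ne0$. Since $\beta$ is the support function of a translate of the face, the face is a point in the first case and an $m$-dimensional ellipsoid in the second. ∎

**Proof of the corollary.** Let $K$ be a polytope and $e$ any direction. Write $\|\theta+se\|=\max_i(f_i(\theta)+c_is)$, with finitely many linear functions $f_i$ on $e^\perp$. Outside a subset of $S$ of measure $O(t)$, we have
$$|f_i(\theta)-f_j(\theta)|>2t\max_l|c_l|\quad\text{whenever }f_i\ne f_j,$$
and then $\varphi_\theta$ is affine on $[0,t]$. On the exceptional set, $\varphi_\theta(t)-\varphi_\theta(0)-t\varphi_\theta'(0+)=O(t)$. Thus $K$ is tame.

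Now let $e^\perp$ be the linear span of an $(n-2)$-face of $K$. Near a relative interior point of this face, the norm is the maximum of two distinct linear functions which have the same restriction $f$ to $e^\perp$. So there is a non-empty open set $U\subset S$ on which $\|\theta\|=f(\theta)$ and $J$ is a positive constant.

If $I^\circ K$ were a zonoid, $\beta$ would be a Euclidean norm. For a suitable positive definite quadratic form $Q$ we could then write
$$\beta(\eta)=c\int_{\mathbb R^m}|\langle\eta,y\rangle|e^{-Q(y)}\,dy=c'\int_S|\langle\eta,\theta\rangle|\,Q(\theta)^{-n/2}\,d\theta.$$
By (1.2) and the uniqueness of generating measures,
$$J(\theta)=c'\,\|\theta\|^n\,Q(\theta)^{-n/2}\quad\text{for almost every }\theta\in S.\tag{1.5}$$
Hence $Q$ is a multiple of $f^2$ on $U$, and therefore everywhere. This is impossible, since $Q$ has rank $m\ge2$.

Finally, $N_K$ depends continuously on $K$, so the bodies whose isoperimetrix is a zonoid form a closed set. This set is invariant under linear maps, and its complement contains the dense set of polytopes. ∎

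## §2. The barrel as an isoperimetrix

The barrel zonoid of [10] is $\mathcal B_{n,r}=B_2^n+rB_2^{n-1}$. Its support function is $|\xi|+r|\xi'|$, where $\xi=(\xi',\xi_n)$, and it has two facets, both Euclidean balls. We show that it is the isoperimetrix of a lens-shaped body, so the second alternative in the theorem cannot be omitted.

**Claim.** *For every $n\ge3$ and all sufficiently small $r>0$, there is a convex body $K$, tame in the direction $e_n$, with $I^\circ K=\omega_m^{-1}\mathcal B_{n,r}$.*

*Proof.* Let $c_j$ be the mean of $|\theta_1|^j$ over $S^{m-1}$. Since $c_j^{1/j}\to1$, the series
$$W(s)=\sum_{j\ge0}\frac{(-s)^j}{c_j}$$
converges for $|s|<1$. We have $W(0)=1$ and $W'(0)<0$, so $V=W^{-1/m}$ is analytic and increasing near $0$. For small $r$ put
$$\|x\|=|x|\,V\Big(\frac{r|x_n|}{|x|}\Big)=\max_\pm\,|x|\,V\Big(\pm\frac{rx_n}{|x|}\Big).\tag{2.1}$$
As $r\to0$, both functions under the maximum tend to $|x|$ in $C^2(S^{n-1})$. They are therefore convex for small $r$, and (2.1) is a norm. It is tame, because $M$ is smooth on $[0,\infty)$.

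If $|\xi|=1$, the projection of $e_n$ onto $\xi^\perp$ has length $|\xi'|$. Hence the mean of $|u_n|^j$ over $S^{n-1}\cap\xi^\perp$ is $c_j|\xi'|^j$. Since $\|u\|^{-m}=W(r|u_n|)$ on the sphere,
$$\operatorname{vol}_m(K\cap\xi^\perp)=\omega_m\sum_{j\ge0}(-r|\xi'|)^j=\frac{\omega_m}{1+r|\xi'|}.$$
This says that $\omega_mN_K(\xi)=|\xi|+r|\xi'|$. ∎

For $n=4$ we have $c_j=1/(j+1)$, and the norm is $|x|^{1/3}(|x|+r|x_4|)^{2/3}$.

## §3. Smooth norms

Let $\mathcal N$ be the set of norms which are of class $C^2$ away from the origin, with Hessian of rank $n-1$. It is an open subset of the even functions in $C^2(S^{n-1})$. Let $\mathcal Z\subset\mathcal N$ be the relatively closed set of norms whose isoperimetrix is a zonoid.

**Proposition 3.1.** *The set $\mathcal Z$ is nowhere dense in $\mathcal N$ in the $C^2$ topology. However, for each $0<\alpha<1$ it contains every norm sufficiently close to the Euclidean norm in $C^{2,\alpha}(S^{n-1})$.*

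We write $\hat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$ and use four standard facts (see [6, 7]).

* The Fourier transform of a homogeneous function which is smooth away from the origin is smooth away from the origin.
* The Fourier transform of the support function of an origin-symmetric zonoid is non-positive away from the origin.
* The Fourier transform of $\|\cdot\|^{-m}$ is $\pi m/N_K$.
* The norm $N_K$ determines $K$. In particular, it is Euclidean only if $K$ is an ellipsoid.

*Proof of the first assertion.* Suppose that $\mathcal Z$ has an interior point. We may take it to be a non-Euclidean $C^\infty$ norm; put $N=N_K$. Write $x=(y,z)$ and $\xi=(\eta,\tau)$ in $\mathbb R^m\times\mathbb R$.

Let $\phi$ be a real smooth function supported in the unit ball of $\mathbb R^m$, with $\|\phi\|_{C^2}\le\varepsilon$. For $0<\delta<1$ define
$$\|x\|_\delta^{-m}=\|x\|^{-m}+\delta^2|z|^{-m}\phi\Big(\frac y{\delta z}\Big).$$
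The added term is even, and its $C^2$ norm on the sphere is $O(\varepsilon)$, uniformly in $\delta$. Fix $\varepsilon$ so small that all these norms belong to $\mathcal Z$. Let $N_\delta$ be the support functions of their isoperimetrices.

The substitution $x=z(y,1)$ gives, for $\eta\ne0$,
$$\frac1{N(\eta,\tau)}=\frac2{m|\eta|}\int_{\{\langle\eta,y\rangle=-\tau\}}\|(y,1)\|^{-m}\,dy.$$
Let $P(\eta,\tau)$ denote the same expression with $\phi(y)$ as the integrand. Then
$$1/N_\delta-1/N=\delta^{n+1}P(\delta\eta,\tau).$$
Moreover $|P(\eta,\tau)|\le C/|\eta|$, and $P$ vanishes for $|\tau|>|\eta|$. It follows that, uniformly,
$$N_\delta-N=-\delta^{n+1}N^2\,P(\delta\eta,\tau)\,\big(1+O(\delta^n)\big).\tag{3.1}$$

Let $G\ge0$ be smooth, with integral $1$ and support in $\{|x-e_n|<1/2\}$. Put $G_\delta(y,z)=\delta^{-m}G(y/\delta,z)$. By the first two facts,
$$\int N_\delta\,\hat G_\delta\le0,\qquad\int N\,\hat G_\delta\ge-C_0,\qquad\text{where }C_0=\sup_{|x|\ge1/2}|\hat N(x)|<\infty.$$
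Subtract these inequalities and insert (3.1) and $\hat G_\delta(\eta,\tau)=\hat G(\delta\eta,\tau)$. Replacing $\eta$ by $\eta/\delta$ cancels the powers of $\delta$. As $\delta\to0$, dominated convergence gives
$$-\iint N(\eta,0)^2\,P(\eta,\tau)\,\hat G(\eta,\tau)\,d\tau\,d\eta\le C_0.\tag{3.2}$$
By the definition of $P$,
$$\int P(\eta,\tau)\hat G(\eta,\tau)\,d\tau=\frac2m\iint G(y,z)\,e^{-i\langle\eta,y\rangle}\hat\phi(-z\eta)\,dy\,dz.$$
This decays rapidly in $\eta$, uniformly in $G$. It tends to $\frac2m\hat\phi(-\eta)$ as $G$ concentrates at $e_n$.

Let $T$ be the Fourier transform of $N(\cdot,0)^2$ on $\mathbb R^m$. Applying (3.2) to $\pm\phi$, we obtain
$$|\langle T,\phi\rangle|\le C\|\phi\|_{C^2}\tag{3.3}$$
for all smooth $\phi$ supported in the unit ball.

An estimate of this kind is very restrictive, as in the theorem of de Leeuw and Mirkil [9]. The distribution $T$ is homogeneous of degree $-m-2$. If it were not supported at the origin, there would be a real $\phi_0$, supported in $\{1/2<|y|<1\}$, with $\langle T,\phi_0\rangle\ne0$. The functions $\sum_{j=1}^k4^{-j}\phi_0(2^jy)$ are bounded in $C^2$, while $T$ takes the values $k\langle T,\phi_0\rangle$ on them. This contradicts (3.3).

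Hence $N^2$ is a quadratic form on $e_n^\perp$. The direction $e_n$ was arbitrary and $n\ge3$, so $N$ satisfies the parallelogram law. Then $K$ is an ellipsoid, contrary to its choice. ∎

*Proof of the second assertion.* We invert $1/N_K$ in a convolution algebra, in the spirit of Calderón and Zygmund [5]. Let $\mathcal A$ be the Banach space of Fourier transforms $\hat k$ for which
$$\|\hat k\|_{\mathcal A}=\operatorname*{ess\,sup}_x\,(1+|x|)^{n+1+\alpha}|k(x)|<\infty.$$
In a convolution evaluated at $x$, one of the two arguments has length at least $|x|/2$. Hence $\|F_1F_2\|_{\mathcal A}\le C\|F_1\|_{\mathcal A}\|F_2\|_{\mathcal A}$.

Suppose that $f(x)=\|x\|^{-m}-|x|^{-m}$ has norm at most $\varepsilon$ in $C^{2,\alpha}(S^{n-1})$. By the third fact,
$$\omega_mN_K(\xi)=\frac{|\xi|}{1+b(\xi)},\qquad b(\xi)=\frac{|\xi|\hat f(\xi)}{\pi m\omega_m}.$$
Fix real radial functions $\chi,\chi_1\in C_c^\infty(\mathbb R^n\setminus\{0\})$ such that $\int_0^\infty\chi(t\xi)\,dt/t=1$ for $\xi\ne0$, and $\chi_1=1$ on the support of $\chi$. Then $\chi_1b$ is the Fourier transform of $\psi*f$, where $\psi$ is a fixed Schwartz function all of whose moments vanish.

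For $|x|\le1$ we have $|\psi*f(x)|\le C\varepsilon$. For $|x|>1$, subtract from $f(x-v)$ its Taylor polynomial of degree two in $v$. When $|v|\le|x|/2$, homogeneity bounds the remainder by
$$C\varepsilon|v|^{2+\alpha}|x|^{-n-1-\alpha}.$$
The region $|v|>|x|/2$ contributes at most $\varepsilon$ times a rapidly decreasing function of $x$. Thus $\|\chi_1b\|_{\mathcal A}\le C\varepsilon$.

Put $D(\xi)=\omega_mN_K(\xi)-|\xi|$. For small $\varepsilon$,
$$\chi D=\chi|\xi|\sum_{j\ge1}(-\chi_1b)^j=\hat k,\qquad\|\hat k\|_{\mathcal A}\le C\varepsilon.$$
The function $k$ is real and even, and has integral zero. Therefore
$$D(\xi)=\int_0^\infty\hat k(t\xi)\frac{dt}{t^2}=\int k(x)\int_0^\infty\frac{\cos(t\langle\xi,x\rangle)-1}{t^2}\,dt\,dx=-\frac\pi2\int|\langle\xi,x\rangle|\,k(x)\,dx.$$
In polar coordinates, $D$ is generated by the signed density $-\frac\pi2\int_0^\infty k(\rho u)\rho^n\,d\rho$, which is uniformly $O(\varepsilon)$. Since $|\xi|$ is generated by a positive constant, $N_K$ has a positive generating density when $\varepsilon$ is small. ∎

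## §4. Other areas

By an *area* we mean a continuous positive function $\Phi$ on the origin-symmetric convex bodies in $\mathbb R^m$, such that $\Phi(TC)=\Phi(C)/|\det T|$ for every invertible linear $T$. In the space with unit ball $K$, it assigns to a hyperplane $H$ the density $\Phi(K\cap H)$. The Busemann area is $\omega_m/\operatorname{vol}_m(C)$, and the Holmes–Thompson area is $\operatorname{vol}_m(C^\circ)/\omega_m$.

Schneider [12] found particular spaces in which an area with a Crofton formula must be proportional to the Holmes–Thompson area. This determines $\Phi$ on the sections of those unit balls. The support argument of [10, §1] lets us determine $\Phi$ on all bodies.

**Proposition 4.1.** *An area which has a Crofton formula in every $n$-dimensional polyhedral space is a constant multiple of the Holmes–Thompson area.*

*Proof.* Put $\Psi(L)=\Phi(L^\circ)$, so that $\Psi(TL)=|\det T|\Psi(L)$. Multiply by a constant so that $\Psi=\operatorname{vol}_m$ on cross-polytopes. We prove by induction on $k\ge m$ that $\Psi=\operatorname{vol}_m$ on all bodies
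$$L=\operatorname{conv}\{\pm p_1,\dots,\pm p_k\}.$$
By continuity this suffices. Assume it for $k$, fix such an $L$, and put $L_\eta=\operatorname{conv}(L\cup\{\pm\eta\})$. We must show that $\Psi(L_\eta)=\operatorname{vol}_m(L_\eta)$ for all $\eta$.

The section of $L^\circ\times[-1,1]$ by $(e_n-\eta)^\perp$ projects onto $L_\eta^\circ$. The hypothesis therefore gives a positive measure $\nu$ with
$$\Psi(L_\eta)=\int_{S^{n-1}}|u_n-\langle\eta,u'\rangle|\,d\nu(u).\tag{4.1}$$
Let $\langle\eta,w_i\rangle=\pm1$ be the facet hyperplanes of $L$. Adding pyramids over the facets visible from $\pm\eta$, we get
$$\operatorname{vol}_m(L_\eta)=\operatorname{vol}_m(L)+\sum_ic_i\big(|\langle\eta,w_i\rangle|-1\big)_+.\tag{4.2}$$
Let $\Omega$ be the union of $\operatorname{int}L$ and the open convex cones
$$C_v=\{v+t(v-y):t>0,\ y\in\operatorname{int}L\},\qquad v\in\{\pm p_1,\dots,\pm p_k\}.$$
If $\eta\in C_v$, then $v$ is interior to $L_\eta$ and the pair $\pm v$ can be discarded. By the induction hypothesis, (4.1) and (4.2) agree on $\Omega$.

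Consider an affine hyperplane which misses $\Omega$. It has the form $\{f=1\}$, with $f$ linear and $|f|\le1$ on $L$. If $f(v)<1$, then $f<1$ on all of $C_v$, which forces $f(v)=\min_Lf$. A point $v$ which maximizes $f$ cannot also minimize it, so $\max_Lf=1$. Consequently
$$|f(p_1)|=\dots=|f(p_k)|=1.\tag{4.3}$$
Since the $p_j$ span $\mathbb R^m$, the hyperplane is a facet hyperplane of $L$.

Every hyperplane other than a facet hyperplane thus meets an open ball in $\Omega$ on which (4.1) is affine. By the equality case of the triangle inequality in $L_1(\nu)$, no $u\in\operatorname{supp}\nu$ has its hyperplane $\{\eta:\langle\eta,u'\rangle=u_n\}$ passing through such a ball. Hence $\nu$ is carried by $\pm e_n$ and by the points corresponding to facets of $L$. Since (4.1) is even in $\eta$ and agrees with (4.2) at the origin,
$$\Psi(L_\eta)-\operatorname{vol}_m(L_\eta)=\sum_id_i\big(|\langle\eta,w_i\rangle|-1\big)_+$$
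for some constants $d_i$. This function vanishes on $\Omega$, so $d_i=0$ whenever the corresponding hyperplane meets $\Omega$.

If $k>m$ and the $p_j$ are generic, no linear function satisfies (4.3), so all $d_i$ vanish. Continuity covers the remaining choices of the $p_j$.

If $k=m$, the linear symmetries of $L$ act transitively on its facets, so the $d_i$ are equal. Evaluating at $2p_1\in\Omega$ shows that they are zero. ∎

**Remarks**

**1.** The corollary holds for the Hausdorff measure of every dimension $k$ with $2\le k\le n-1$. A Crofton formula with $(n-k)$-flats amounts to a representation
$$\frac1{\operatorname{vol}_k(K\cap E)}=\int\big|\det(P_F|_E)\big|\,d\nu(F),$$
where $E$ and $F$ are $k$-dimensional subspaces, $P_F$ is the orthogonal projection, and $\nu\ge0$. Let $E$ range over the hyperplanes of a fixed $(k+1)$-dimensional subspace $Y$, with unit normal $\xi\in Y$. The integrand then has the form $|\langle\xi,v_F\rangle|$, so $I^\circ(K\cap Y)$ is a zonoid. This cannot happen when $K$ is a polytope, or is sufficiently close to a given one.

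**2.** Formula (1.5) applies to any body which is tame in the direction $e$, has a zonoid as its isoperimetrix, and has $J>0$ on a set of positive measure. A crease of such a body along $e^\perp$ must run around the whole section, and its size is determined by the section up to finitely many parameters.

**3.** The measure on lines is required to be positive, as in Schneider's conjecture. Positivity enters through the last assertion of Lemma 1.1, and we make no claim about formulas with signed measures.
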